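\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\hx}{\hat X}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title{The split-step scheme for McKean--Vlasov SDEs with sorted antithetic noise: optimal rates in the number of particles}
\author{Claude}
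\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the split-step method (SSM) of Chen and dos Reis for McKean--Vlasov equations in $\R^d$ with superlinear drift, a Lipschitz and possibly degenerate diffusion, and Wasserstein-Lipschitz dependence on the law. With $N$ particles and independent inputs, its mean square error can be as large as $N^{-1/2}$ in every dimension. We keep the recursion and change only the joint law of the inputs. The initial sample is stratified, and at each step the particles are sorted and neighbours receive opposite Brownian increments.

With stepsize $h$, the pathwise mean square error becomes $O(h+N^{-2/d})$ for $d\ge3$. For $d\le2$ it becomes $O(h+N^{-1+O(1/m)})$, where $m$ is the number of finite initial moments. If the law enters through Lipschitz statistics, the particle term gains a further factor $N^{-1}$ and beats the Monte Carlo rate in every dimension. For $d\ge3$ no coupling of the inputs gives better rates in $N$. For $d\le2$ the exponents tend to the optimal ones as $m\to\infty$.
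\end{abstract}

\noindent{\bf Keywords:} McKean--Vlasov equations, split-step methods, antithetic variates, propagation of chaos, superlinear growth. MSC: 65C05, 65C30, 65C35.

\section{Introduction}

This paper concerns the number of particles needed to simulate the McKean--Vlasov equation (MV-SDE)
\begin{equation}\label{MV}
dX_t=\big(v(t,X_t,\mu_t)+b(t,X_t,\mu_t)\big)dt+\sigma(t,X_t,\mu_t)\,dW_t,\qquad \mu_t=\operatorname{Law}(X_t),\quad X_0\in L^m(\R^d).
\end{equation}
The drift $v$ is one-sided Lipschitz in space, with a local Lipschitz constant of order $|x|^q$. The maps $b,\sigma$ are Lipschitz in space, and all three coefficients are Lipschitz for the quadratic Wasserstein distance.

Building on \cite{HMS}, Chen and dos Reis \cite{CdR} introduced a particle scheme for \eqref{MV} that is implicit in $v$ only. Let $\hx^i$ be its $i$-th particle, and let $X^i$ solve \eqref{MV} with the same initial value and Brownian motion. Their main result \cite[Theorem 2.6]{CdR} gives, for $m>2(q+1)^2$,
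\begin{equation}\label{old}
\max_i\E\Big[\sup_{t\le T}|X^i_t-\hx^i_t|^2\Big]\le Ch+C\begin{cases}N^{-1/2},&d<4,\\ N^{-1/2}\log N,&d=4,\\ N^{-2/d},&d>4.\end{cases}
\end{equation}
The particle term is the Fournier--Guillin rate for independent samples \cite{FG}. It also governs the tamed and adaptive schemes \cite{dRES,RS}. Later work on splitting schemes has widened the class of coefficients, for instance to superlinear interactions \cite{CdR2} and H\"older diffusions \cite{ZL}. Faster rates in $N$ are known under extra structure, such as linear or smooth dependence on the law \cite{Sz,FS}, where the mean square error reaches the Monte Carlo order $N^{-1}$. Quantization and quasi-Monte Carlo methods for MV-SDEs are studied in \cite{Liu,BHTW}.

\medskip
\textbf{Motivation.} All models treated in \cite{CdR} have $d\le3$. In these dimensions $N$ well-placed points approximate a law much better than \eqref{old} suggests. The loss is caused by independent sampling, and the exponent $1/2$ cannot be raised while the inputs $(X^i_0,W^i)$ stay independent (Theorem \ref{thm:lower}). However, neither the recursion nor the error in \eqref{old} needs independence. It is enough that each pair $(X^i_0,W^i)$ has the correct law, and we ask what the best coupling of these pairs achieves.

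Sorting particles before assigning them negatively dependent inputs is an established idea. It underlies the quasi-random walks of \cite{MC}, Array-RQMC \cite{LLT} and sequential quasi-Monte Carlo \cite{GC}, which are the closest relatives of our method. Stratification along a space-filling curve is analysed in \cite{HO,GCW}, and antithetic variates are due to \cite{HM}. The variance bounds we know of in this literature concern a fixed number of steps. That is not enough here: the one-step variance $N^{-1-2/d}$ of \cite{HO}, added over $h^{-1}=N^{2/d}$ steps, returns the Monte Carlo order.

\medskip
\textbf{Our contributions.}
\begin{enumerate}[(I)]
\item \textit{Convergence rates.} We give an explicit coupling that costs one sort per step. Under the hypotheses of \cite{CdR}, with the moment condition relaxed to $m>6q+4$, the particle term changes as follows (Theorem \ref{thm:main}). Here $\epsilon=\frac{d+q+2}{m+d+2}$, which is less than $\frac13$ for $d\le2$.
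\begin{center}
\begin{tabular}{ll|cccc}
Dependence on the law&Inputs&$d\le2$&$d=3$&$d=4$&$d\ge5$\\ \hline
Wasserstein-Lipschitz&independent \cite{CdR}&$N^{-1/2}$&$N^{-1/2}$&$N^{-1/2}\log N$&$N^{-2/d}$\\
&sorted antithetic&$N^{-1+\epsilon}$&$N^{-2/3}$&$N^{-1/2}$&$N^{-2/d}$\\ \hline
Lipschitz statistics&independent&$N^{-1}$&$N^{-1}$&$N^{-1}$&$N^{-1}$\\
&sorted antithetic&$N^{-2+\epsilon}$&$N^{-5/3}$&$N^{-3/2}$&$N^{-1-2/d}$
\end{tabular}
\end{center}

\item \textit{Optimality.} For $d\ge3$ both rates are optimal among all couplings. For $d\le2$ they are optimal up to the factor $N^\epsilon$ (Theorem \ref{thm:lower}).

\item \textit{A variance bound that does not grow with the number of steps.} This is the main ingredient (Proposition \ref{prop:var}). It needs neither ellipticity nor differentiable coefficients. The proof combines Bernstein's gradient method with commutator estimates in the spirit of DiPerna--Lions \cite{DL} and Le Bris--Lions \cite{LBL}, localised around a numerical particle.
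\end{enumerate}
We do not determine the exact exponent for $d\le2$ at a fixed finite $m$. We also leave open whether stratifying the initial sample alone gives the second row of the table. It cannot give the fourth (Section \ref{sec:iid}).

\medskip
\textbf{Organisation of the paper.} Section \ref{sec:two} defines the method and states the results. Section \ref{sec:ex} contains examples, including those that give the lower bounds. The convergence theorem is proved in Section \ref{sec:proof}.

\section{The split-step method with sorted antithetic inputs}\label{sec:two}

\subsection{Notation and spaces}

We write $|\cdot|$ for the Euclidean norm of any array, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\nu(f)=\int f\,d\nu$. The quadratic Wasserstein distance on $\mathcal P_2(\R^d)$ is $\cW$, and $B_R$ is the closed ball of radius $R$ about the origin. For $s=2^{-k}$, $k\ge0$, an \emph{$s$-cube} is a set $s(z+[0,1)^d)$ with $z\in\mathbb Z^d$.

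Brownian motions are $l$-dimensional and refer to one filtration $(\cF_t)$, with $\cF_0$ sufficiently rich. Constants $C,c>0$ depend only on $d,l,T,q,m$, a bound on $\|X_0\|_m$, and the constants $L,L_v$ below. They never depend on $h$ or $N$.

\subsection{Framework}

The first assumption is equivalent to \cite[Assumption 2.1]{CdR}, except that $q$ need not be an integer.

\begin{assumption}\label{A1}
There are $L>0$, $L_v\in\R$ and $q\ge2$ such that $|v|+|b|+|\sigma|\le L$ at $(0,0,\delta_0)$ and, for all arguments and $\psi\in\{b,\sigma\}$,
\begin{align*}
\langle x-x',v(t,x,\mu)-v(t,x',\mu)\rangle&\le L_v|x-x'|^2,\\
|v(t,x,\mu)-v(t',x',\mu')|&\le L\big((1+|x|+|x'|)^q|x-x'|+|t-t'|^{1/2}+\cW(\mu,\mu')\big),\\
|\psi(t,x,\mu)-\psi(t',x',\mu')|&\le L\big(|x-x'|+|t-t'|^{1/2}+\cW(\mu,\mu')\big).
\end{align*}
\end{assumption}

Under this assumption, and for $X_0\in L^m$ with $m\ge2$, equation \eqref{MV} has a unique strong solution and $\|\sup_{t\le T}|X_t|\|_m\le C$ \cite[Theorem 3.3]{dRST}. The next assumption is used only where stated.

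\begin{assumption}[Lipschitz statistics]\label{A2}
There is a $1$-Lipschitz map $F$ from $\R^d$ to a separable Hilbert space such that Assumption \ref{A1} holds with $\cW$ replaced by $\mathsf d_F(\mu,\mu')=|\mu(F)-\mu'(F)|$.
\end{assumption}

Since $\mathsf d_F\le\cW$, this implies Assumption \ref{A1}.

We call inputs $(X^i_0,W^i)_{i\le N}$ \emph{admissible} if each $X^i_0$ is $\cF_0$-measurable with law $\mu_0$ and each $W^i$ is an $(\cF_t)$-Brownian motion. Freeze the law in the coefficients by setting
\[
\beta(t,x)=(v+b)(t,x,\mu_t),\qquad \sigma(t,x)=\sigma(t,x,\mu_t).
\]
Let $X^i$ solve $dX^i_t=\beta(t,X^i_t)dt+\sigma(t,X^i_t)dW^i_t$ from $X_0^i$. Each $X^i$ is then a solution of \eqref{MV}. We put $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$.

\subsection{The method: convergence and optimality}

Let $h=T/M$ and $t_n=nh$. We assume $2hL_v\le1$, which follows from the stepsize condition of \cite{CdR}. The SSM starts from $\hx^i_0=X^i_0$ and reads
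\begin{align}
Y^i_n&=\hx^i_{t_n}+h\,v(t_n,Y^i_n,\hat\mu_{t_n}),\label{S1}\\
\hx^i_{t_{n+1}}&=Y^i_n+h\,b(t_n,Y^i_n,\hat\mu^Y_n)+\sigma(t_n,Y^i_n,\hat\mu^Y_n)\,\Delta W^i_n.\label{S2}
\end{align}
Here $\hat\mu_t$ and $\hat\mu_n^Y$ are the empirical measures of $(\hx^i_t)_i$ and $(Y^i_n)_i$, and $\Delta W^i_n=W^i_{t_{n+1}}-W^i_{t_n}$. Equation \eqref{S1} has a unique solution because $y\mapsto y-hv(t,y,\mu)$ is continuous and strongly monotone. The continuous-time extension is $d\hx^i_t=\hat\beta^i_t\,dt+\hat\sigma^i_t\,dW^i_t$, where on $[t_n,t_{n+1})$
\[
\hat\beta^i_t=v(t_n,Y^i_n,\hat\mu_{t_n})+b(t_n,Y^i_n,\hat\mu^Y_n),\qquad \hat\sigma^i_t=\sigma(t_n,Y^i_n,\hat\mu^Y_n).
\]

We sort points of $\R^d$ in the \emph{Morton order}, or Z-order. Given $x\ne y$, take the least $k\ge0$ with $\lfloor2^kx\rfloor\ne\lfloor2^ky\rfloor$ and compare these two integer vectors lexicographically. Equal points are sorted by their labels. For $d=1$ this is the usual order. We use only the fact that \emph{every $s$-cube is an interval for this order}.

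\begin{definition}[Sorted antithetic inputs]\label{def}
Let $N$ be even and let $B^1,\dots,B^{N/2}$ be independent Brownian motions.
\begin{enumerate}
\item Draw $NM$ independent points from $\mu_0$, sort them, and cut the list into $N$ consecutive blocks of $M$ points. Choose one point uniformly and independently from each block. Label the chosen points $X^1_0,\dots,X^N_0$ in uniformly random order.
\item At time $t_n$, sort $\hx^1_{t_n},\dots,\hx^N_{t_n}$. The particles of ranks $2k-1$ and $2k$ are \emph{partners}. On $[t_n,t_{n+1})$ they are driven by $dB^k$ and $-dB^k$ respectively.
\end{enumerate}
\end{definition}

The ranks are $\cF_{t_n}$-measurable, so each $W^i$ is a Brownian motion by L\'evy's characterisation. Each $X^i_0$ is a uniformly chosen member of an independent sample from $\mu_0$. The inputs are therefore admissible. The extra work is one initial sort of $NM$ points, which is not needed for deterministic $X_0$, and $O(N\log N)$ comparisons per step.

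Define
\begin{equation}\label{dstar}
d_*=\max\Big\{d,\ \frac{2(m+d+2)}{m-q}\Big\},\qquad \eps_N=N^{-2/d_*}.
\end{equation}
If $m>6q+4$ and $d\ge3$, then
\begin{equation}\label{d3}
d(m-q)-2(m+d+2)\ge m-3q-10>0 .
\end{equation}
Hence
\[
\eps_N=N^{-2/d}\quad\text{for }d\ge3,\qquad\qquad \eps_N=N^{-1+\frac{d+q+2}{m+d+2}}\le N^{-2/3}\quad\text{for }d\le2 .
\]

\begin{theorem}\label{thm:main}
Let Assumption \ref{A1} hold, let $X_0\in L^m$ with $m>6q+4$, let $N$ be even and let $2hL_v\le1$. Run the SSM \eqref{S1}--\eqref{S2} with the inputs of Definition \ref{def}.
\begin{enumerate}
\item The moments are bounded: $\max_i\E[\sup_{t\le T}|\hx^i_t|^m]\le C$.
\item The particles and their empirical measure satisfy
\[
\max_i\Big\|\sup_{t\le T}|X^i_t-\hx^i_t|\Big\|_4^2+\sup_{t\le T}\big\|\cW(\hat\mu_t,\mu_t)\big\|_4^2\le C(h+\eps_N).
\]
In particular, the left side of \eqref{old} is at most $C(h+\eps_N)$.
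\item If Assumption \ref{A2} also holds, then
\[
\max_i\E\Big[\sup_{t\le T}|X^i_t-\hx^i_t|^2\Big]\le C\Big(h+\frac{\eps_N}N\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Since $2(q+1)^2>6q+4$ for $q\ge2$, the theorem applies whenever \cite[Theorem 2.6]{CdR} does. No relation between $h$ and $N$ is imposed. For $d\le3$, a root mean square error $\delta$ requires $N\asymp\delta^{-4}$ according to \eqref{old}. By Point 2, $N\asymp\delta^{-d_*}$ suffices. Here $d_*=3$ for $d=3$, while for $d\le2$ we have $d_*\to2$ as $m\to\infty$.
\end{remark}

\begin{theorem}\label{thm:lower}
Let $d\ge1$ and $N,M\ge2$, and put $\mathcal E=\min_i\E|X^i_T-\hx^i_T|^2$. Each of the following four bounds holds for some data with $L$, $L_v$ and $\|X_0\|_\infty$ bounded independently of $N$ and $M$.
\begin{enumerate}
\item For independent inputs, $\mathcal E\ge cN^{-1/2}$ under Assumption \ref{A1}, and $\mathcal E\ge cN^{-1}$ under Assumption \ref{A2}.
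\item For all admissible inputs, $\mathcal E\ge cN^{-2/(d\vee2)}$ under Assumption \ref{A1}, and $\mathcal E\ge cN^{-1-2/(d\vee2)}$ under Assumption \ref{A2}.
\end{enumerate}
\end{theorem}

\section{Examples}\label{sec:ex}

The first example applies Theorem \ref{thm:main}. The others prove Theorem \ref{thm:lower}. The uniform and two-point laws used there are the classical extremal ones; see \cite[Section 1.2]{FG}.

\subsection{Example: Ginzburg--Landau and Cucker--Smale models}

The Ginzburg--Landau equation ($d=1$) and the Cucker--Smale model ($d=2$) of \cite[Section 3]{CdR} have cubic drifts and depend on the law only through its mean. Assumption \ref{A2} holds with $q=2$ and $F(x)=x$. For deterministic or Gaussian initial data, the mean square error is therefore at most $C_\epsilon(h+N^{-2+\epsilon})$ for every $\epsilon>0$.

\subsection{Example: the limit for arbitrary inputs}

Take $v=0$, $\sigma=0$ and $b(t,x,\mu)=g(\mu)e_1$, where $e_1$ is the first basis vector and $g=\cW(\cdot,\mu_0)$ or $g=\mathsf d_F(\cdot,\mu_0)$. Then $X^i_t=X^i_0$ and
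\[
|X^i_T-\hx^i_T|=h\sum_{n<M}g(\hat\mu_{t_n})\ge T\inf_\nu g(\nu),
\]
where $\nu$ ranges over empirical measures of $N$ points.

For $d\ge2$, let $\mu_0$ be uniform on $[0,1]^d$. Divide this cube into $k^d$ equal open cubes $Q$, with $k=\lceil(2N)^{1/d}\rceil$. Put $f_Q=\dist(\cdot,Q^c)$. The map $F=(f_Q)_Q$ is $1$-Lipschitz. At least half of the cubes contain no atom of $\nu$. Summing over those cubes gives
\[
\cW^2(\nu,\mu_0)\ge\sum\mu_0(f_Q^2)\ge ck^{-2},\qquad \mathsf d_F^2(\nu,\mu_0)\ge\sum\mu_0(f_Q)^2\ge ck^{-d-2}.
\]

For $d=1$, let $\mu_0=(1-\frac1{2N})\delta_0+\frac1{2N}\delta_1$. The quantile function of $\nu$ is constant on $(1-\frac1N,1)$, so $\cW^2(\nu,\mu_0)\ge\frac1{4N}$. Take $F(x)=2^{-1/2}(x,\dist(x,\mathbb Z))$. The distance from $N\int x\,d\nu$ to $\mathbb Z$ is at most $N\int\dist(x,\mathbb Z)\,d\nu$, whereas $N\int x\,d\mu_0=\frac12$. Hence $\mathsf d_F(\nu,\mu_0)\ge\frac1{4N}$. This proves Point 2 of Theorem \ref{thm:lower}.

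\subsection{Example: the limit for independent inputs}\label{sec:iid}

Keep $v=\sigma=0$ and $b=g(\mu)e_1$. Let $\mu_0=\frac12(\delta_{e_1}+\delta_{-e_1})$ and $g(\mu)=\cW(\mu^\circ,\mu_0)$, where $\mu^\circ$ is $\mu$ translated to have mean zero. Centring two measures lowers $\cW^2$ by the squared distance between their means, so $g$ is $1$-Lipschitz. All particles move by the same amount, so $g(\hat\mu_t)$ is constant in time. If $\hat\mu_0$ has weights $\frac12\pm\zeta$, then $g(\hat\mu_0)^2=4|\zeta|-4\zeta^2\ge2|\zeta|$. For an independent sample $\E|\zeta|\ge cN^{-1/2}$, which gives the first bound.

For the second, take $X_0=0$, $v=0$, $b=\int x\,\mu(dx)$, $l=1$ and $\sigma=e_1$. Solving the recursion for the empirical mean gives
\[
\hx^i_T-X^i_T=e_1\sum_{n<M}\big((1+h)^{M-1-n}-1\big)\frac1N\sum_j\Delta W^j_n .
\]
For independent $W^j$ we get $\mathcal E\ge N^{-1}h^3\sum_{n<M}n^2\ge cN^{-1}$. This proves Point 1.

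\section{Proof of the convergence result}\label{sec:proof}

The hypotheses of Theorem \ref{thm:main} are in force throughout.

\subsection{Moment bounds and local errors}

The two lemmas of this subsection hold for any admissible inputs. They follow standard lines, and we prove them because the versions in \cite{CdR} assume independence. For $t\in[t_n,t_{n+1}]$ put
\[
\Lambda^i_n=1+|\hx^i_{t_n}|+\cW(\hat\mu_{t_n},\delta_0),\qquad \Lambda^i=\max_n\Lambda^i_n+\sup_{t\le T}|\hx^i_t|,\qquad \xi^i_t=1+h^{-1/2}|W^i_t-W^i_{t_n}|.
\]
The variable $\xi^i_t$ is independent of $\cF_{t_n}$ and has uniformly Gaussian tails.

\begin{lemma}\label{lem:mom}
We have $\|\Lambda^i\|_m\le C$. For $t\in[t_n,t_{n+1}]$,
\begin{equation}\label{incr}
|Y^i_n|+|\hx^i_t|\le C\Lambda^i_n\xi^i_t,\qquad |\hx^i_t-\hx^i_{t_n}|+|\hx^i_t-Y^i_n|\le C\sqrt h\,(\Lambda^i_n)^{1+q/2}\xi^i_t .
\end{equation}
\end{lemma}

\begin{proof}
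The scalar product of \eqref{S1} with $Y^i_n$ gives $(1-hL_v)|Y^i_n|\le|\hx^i_{t_n}|+h|v(t_n,0,\hat\mu_{t_n})|$. Hence $|Y^i_n|\le|\hx^i_{t_n}|+Ch\Lambda^i_n$, and the values of $b$ and $\sigma$ in \eqref{S2} are bounded by $C\Lambda^i_n$. Moreover,
\[
h|v(t_n,Y^i_n,\hat\mu_{t_n})|=|Y^i_n-\hx^i_{t_n}|\le C\min\{\Lambda^i_n,\,h(\Lambda^i_n)^{q+1}\}\le C\sqrt h\,(\Lambda^i_n)^{1+q/2}.
\]
These bounds give \eqref{incr}. Squaring \eqref{S2} yields
\[
|\hx^i_{t_{n+1}}|^2\le|\hx^i_{t_n}|^2+C(\Lambda^i_n)^2(h+|\Delta W^i_n|^2)+2\langle Y^i_n,\hat\sigma^i_{t_n}\Delta W^i_n\rangle .
\]
Let $a_n=1+\max_i\|\max_{k\le n}|\hx^i_{t_k}|\|_m^2$, which is finite by induction. Minkowski's inequality gives $\|\max_{k\le n}\Lambda^i_k\|_m^2\le Ca_n$. Sum the last display and apply the Burkholder--Davis--Gundy (BDG) inequality in $L^{m/2}$:
\[
a_n\le a_0+Ch\sum_{k<n}a_k+C\Big(h\sum_{k<n}a_k^2\Big)^{1/2}.
\]
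After squaring, Gr\"onwall's lemma gives $a_M\le C$. Finally, $\sup_t|\hx^i_t|\le C\max_n\Lambda^i_n+2\sup_t|\int_0^t\hat\sigma^i\,dW^i|$, and BDG bounds the last term in $L^m$.
\end{proof}

The local error of particle $i$ is
\[
D^i_t=|\beta(t,\hx^i_t)-\hat\beta^i_t|+|\sigma(t,\hx^i_t)-\hat\sigma^i_t|.
\]

\begin{lemma}\label{lem:stab}
Let $p\in\{2,4\}$. Let $\mathsf d=\cW$, or $\mathsf d=\mathsf d_F$ if Assumption \ref{A2} holds. For every $i$,
\[
\Big\|\sup_{t\le T}|X^i_t-\hx^i_t|\Big\|_p+\sup_{t<T}\|D^i_t\|_p\le C\Big(\sqrt h+\sup_{t\le T}\|\mathsf d(\mu^N_t,\mu_t)\|_p\Big).
\]
\end{lemma}

\begin{proof}
Let $e^i=X^i-\hx^i$ and $t\in[t_n,t_{n+1})$. By \eqref{incr} and $\mathsf d\le\cW$,
\[
D^i_t\le C\Big(\sqrt h\,(\Lambda^i_n)^{1+3q/2}(\xi^i_t)^{q+1}+\mathsf d(\mu^N_t,\mu_t)+\cW(\mu^N_t,\hat\mu_{t_n})+\cW(\mu^N_t,\hat\mu^Y_n)\Big).
\]
Bound the last two distances by matching equal labels. Since $m\ge4(1+3q/2)$, we obtain
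\begin{equation}\label{defect}
\|D^i_t\|_p\le C\Big(\sqrt h+\|\mathsf d(\mu^N_t,\mu_t)\|_p+\max_j\|e^j_t\|_p\Big).
\end{equation}
By It\^o's formula and the one-sided Lipschitz condition, the drift of $|e^i_t|^2$ is at most $C(|e^i_t|^2+(D^i_t)^2)$. Its diffusion coefficient is bounded by $C|e^i_t|(|e^i_t|+D^i_t)$. The BDG and Young inequalities give
\[
\E\sup_{s\le t}|e^i_s|^p\le C\int_0^t\E\big[|e^i_s|^p+(D^i_s)^p\big]ds .
\]
Insert \eqref{defect}, maximise over $i$ and apply Gr\"onwall's lemma.
\end{proof}

\subsection{Energy estimates for the backward equation}\label{sec:energy}

In this subsection only, suppose that $\beta$ and $\sigma$ have jointly continuous, bounded $x$-derivatives of every order $\ge1$. The constants will depend only on the bounds
\begin{equation}\label{struct}
\langle\nabla\beta\,\zeta,\zeta\rangle\le C|\zeta|^2,\qquad |\nabla\beta(t,x)|\le C(1+|x|)^q,\qquad |\beta(t,0)|+|\sigma(t,0)|+|\nabla\sigma|\le C .
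\end{equation}
Fix $\tau\le T$ and a smooth $1$-Lipschitz map $F$ from $\R^d$ to a Euclidean space of any dimension, with bounded derivatives of every order $\ge1$. Let $u(t,x)=\E F(X^{t,x}_\tau)$, where $X^{t,x}$ solves the SDE with coefficients $\beta,\sigma$ started from $x$ at time $t$.

It is classical, and needs no ellipticity, that $u$ has bounded continuous $x$-derivatives of every order $\ge1$, is $C^1$ in time, and solves
\[
(\partial_t+\cL)u=0,\qquad \cL=\beta\cdot\nabla+\tfrac12\sum_k(\sigma_k\otimes\sigma_k):\nabla^2,
\]
where $\sigma_k$ are the columns of $\sigma$ \cite[Chapter V]{Kr}. By \eqref{struct}, $\E|X^{t,x}_\tau-X^{t,y}_\tau|^2\le C|x-y|^2$. Thus $|\nabla u|\le C$, whatever the dimension of the target space. Put
\[
Z_k=\sigma_k\cdot\nabla u,\qquad \Gamma_{jk}=\sigma_k\cdot\nabla\partial_ju .
\]
Then $|Z|\le C(1+|x|)$ and $|\nabla Z|\le|\Gamma|+C$. The field $Z$ is the integrand in the martingale $u(t,X_t)$. The noises of two partners cancel to the extent that $Z$ agrees at their positions, so we need to control $\Gamma$.

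Let $\rho$ be the probability density proportional to $\exp(-\sqrt{1+|z|^2})$. Write $\rho_s=s^{-d}\rho(\cdot/s)$, $u^s=u*\rho_s$, $Z^s=Z*\rho_s$, and
\[
G_s(t,y)=\int\big(1+|\Gamma(t,x)|^2\big)\rho_s(x-y)\,dx .
\]
We have $|\nabla\rho|\le\rho$ and $|\nabla^2\rho|\le C\rho$, and $\rho_{s'}\le2^d\rho_{2s}$ for $s\le s'\le2s$. Together with $\partial_sZ^s(y)=\int z\cdot\nabla Z(y+sz)\rho(z)\,dz$ and the Cauchy--Schwarz inequality, these facts give
\begin{equation}\label{Gprop}
G_s(t,y')\le e^{|y-y'|/s}G_s(t,y),\qquad |\nabla Z^s|\le C\sqrt{G_s},\qquad |Z^s-Z^{2s}|\le Cs\sqrt{G_{2s}} .
\end{equation}

\begin{lemma}\label{lem:energy}
Let $s>0$ and let $dU_t=\beta^0_t\,dt+\sigma^0_t\,dW_t$ be an It\^o process. Put
\[
D_t=|\beta(t,U_t)-\beta^0_t|+|\sigma(t,U_t)-\sigma^0_t|,\qquad H_t=(1+s+|U_t|)^q+\frac{D_t^2}{s^2},\qquad \mathcal H=1+\int_0^\tau H_t\,dt .
\]
Assume $\sup_t|U_t|\in L^4$ and $\mathcal H\in L^2$. Then, for every stopping time $\theta\le\tau$,
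\begin{equation}\label{energy}
\E\Big[\int_\theta^\tau G_s(t,U_t)\,dt\,\Big|\,\cF_\theta\Big]\le C\,\E[\mathcal H\,|\,\cF_\theta],\qquad \Big\|\int_0^\tau G_s(t,U_t)\,dt\Big\|_2\le C\|\mathcal H\|_2 .
\end{equation}
Moreover, the drift of the process $u^s(t,U_t)$ has norm at most $Cs\,(G_s(t,U_t)+H_t)$.
\end{lemma}

\begin{proof}
Let $\phi=|\nabla u|^2$. Then $0\le\phi\le C$ and $|\sigma_k\cdot\nabla\phi|\le C|\Gamma|$. Differentiating the backward equation gives
\begin{equation}\label{bernstein}
(\partial_t+\cL)\phi=|\Gamma|^2-2\sum_{j,j'}\partial_j\beta_{j'}\langle\partial_{j'}u,\partial_ju\rangle-2\sum_{j,j',k}\partial_j\sigma_{j'k}\langle\Gamma_{j'k},\partial_ju\rangle\ge\tfrac12|\Gamma|^2-C .
\end{equation}
The inequality uses the first bound in \eqref{struct} on each component of $u$.

Fix $t$. Let $\cL^0$ be the operator with the spatially constant coefficients $\beta^0_t,\sigma^0_t$, and put $\tilde\beta=\beta-\beta^0_t$ and $\tilde\sigma=\sigma-\sigma^0_t$. Then
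\begin{equation}\label{LL0}
\cL-\cL^0=\tilde\beta\cdot\nabla+\sum_k\big(\tilde\sigma_k\otimes\sigma_k-\tfrac12\tilde\sigma_k\otimes\tilde\sigma_k\big):\nabla^2 .
\end{equation}
Write $w(x)=\rho_s(x-U_t)$, $z=(x-U_t)/s$ and $K=(1+s+|U_t|)^q$. By \eqref{struct},
\begin{equation}\label{tilde}
|\tilde\sigma|\le Cs|z|+D_t,\qquad |\tilde\beta|\le CsK(1+|z|)^{q+1}+D_t,\qquad |\nabla\beta|\le CK(1+|z|)^q .
\end{equation}
Use the identity $(\tilde\sigma_k\otimes\sigma_k):\nabla^2\phi=\tilde\sigma_k\cdot\nabla(\sigma_k\cdot\nabla\phi)-((\tilde\sigma_k\cdot\nabla)\tilde\sigma_k)\cdot\nabla\phi$ and integrate by parts. There are no boundary terms because $w$ decays exponentially. We get
\[
\int w\,(\cL-\cL^0)\phi\,dx=-\int\phi\dv(w\tilde\beta)\,dx-\sum_k\int(\sigma_k\cdot\nabla\phi)\dv(w\tilde\sigma_k)\,dx+\sum_k\int\phi\,\Theta_k\,dx,
\]
where
\begin{align*}
\Theta_k&=\dv\big(w(\tilde\sigma_k\cdot\nabla)\tilde\sigma_k\big)-\tfrac12\sum_{j,j'}\partial_j\partial_{j'}(w\tilde\sigma_{jk}\tilde\sigma_{j'k})\\
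&=\tfrac12w\big(\operatorname{tr}[(\nabla\sigma_k)^2]-(\dv\sigma_k)^2\big)-(\dv\sigma_k)\,\tilde\sigma_k\cdot\nabla w-\tfrac12(\tilde\sigma_k\otimes\tilde\sigma_k):\nabla^2w .
\end{align*}
The second derivatives of $\sigma$ have cancelled. Using \eqref{tilde}, $|\nabla w|\le w/s$ and $|\nabla^2w|\le Cw/s^2$, we find
\[
\Big|\int w\,(\cL-\cL^0)\phi\,dx\Big|\le CH_t+C\int w\,|\Gamma|\Big(1+|z|+\frac{D_t}s\Big)dx\le\tfrac14G_s(t,U_t)+CH_t .
\]
The bounded process $(\phi*\rho_s)(t,U_t)$ has drift $\int w(\partial_t+\cL^0)\phi\,dx$. By \eqref{bernstein} and the last bound, this drift is at least $\frac14G_s(t,U_t)-CH_t$. Taking conditional expectations proves the first inequality in \eqref{energy}.

Let $I=\int_0^\tau G_s(t,U_t)\,dt$. It lies in $L^2$ because $\Gamma$ has linear growth. The first inequality, applied at deterministic times, gives
\[
\E I^2=2\,\E\int_0^\tau G_s(t,U_t)\int_t^\tau G_s(t',U_{t'})\,dt'\,dt\le C\,\E[I\mathcal H].
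\]
The second inequality follows by Cauchy--Schwarz.

Finally, the drift of $u^s(t,U_t)$ is $-\int w(\cL-\cL^0)u\,dx$. In \eqref{LL0} we have $(\tilde\sigma_k\otimes\sigma_k):\nabla^2u=\sum_j\tilde\sigma_{jk}\Gamma_{jk}$. Integrate the term with $\tilde\sigma_k\otimes\tilde\sigma_k$ by parts once. The drift is then bounded by
\[
C\int w\Big(|\tilde\beta|+|\tilde\sigma||\Gamma|+|\tilde\sigma|+\frac{|\tilde\sigma|^2}s\Big)dx\le Cs\big(G_s(t,U_t)+H_t\big).\qedhere
\]
\end{proof}

\subsection{The variance of Lipschitz observables}

Let $\omega=\sup_{t\le T}\|\cW(\mu^N_t,\mu_t)\|_4$. The moment bound for \eqref{MV} gives $\omega\le C$.

\begin{proposition}\label{prop:var}
For every $\tau\le T$ and every $1$-Lipschitz map $F$ from $\R^d$ to a separable Hilbert space,
\[
\E|\mu^N_\tau(F)-\mu_\tau(F)|^2\le\frac CN\,(h+\eps_N+\omega^2).
\]
\end{proposition}

\begin{proof}
Choose a power of two $r\le\frac12$ with $cr^2\le h+\eps_N+\omega^2\le Cr^2$. By Lemma \ref{lem:stab} and \eqref{dstar},
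\begin{equation}\label{r}
\Big\|\sup_t|X^i_t-\hx^i_t|\Big\|_2+\sup_t\|D^i_t\|_4\le Cr,\qquad \sqrt h\le Cr,\qquad 1\le CNr^{d_*}.
\end{equation}
We must bound the variance by $Cr^2/N$.

\emph{Step 1: reduction to smooth data.} By projection and mollification, we may take $F$ as in Section \ref{sec:energy}. Choose a constant $\lambda$ for which $A(t,x)=\lambda x-\beta(t,x)$ is monotone in $x$. For $0<\delta\le1$, the resolvent $J=(\mathrm{Id}+\delta A(t,\cdot))^{-1}$ is $1$-Lipschitz and satisfies $|Jx-x|\le\delta|A(t,x)|$. The map $A\circ J$ is monotone and $\delta^{-1}$-Lipschitz \cite[Chapter II]{Br}.

Mollify $\lambda x-A\circ J$ and $\sigma$ in space with a kernel supported in $B_\delta$. The resulting coefficients are as in Section \ref{sec:energy}. They satisfy \eqref{struct} uniformly in $\delta$ and converge locally uniformly to $\beta,\sigma$. Keep the inputs and the numerical particles unchanged, and define $X^i$ and $D^i$ with the new coefficients. By dominated convergence and the one-sided Lipschitz estimate, these converge to the original ones in $L^4$, uniformly in time. So \eqref{r} persists for small $\delta$, with $C$ doubled. It therefore suffices to prove the bound for smooth coefficients, using only \eqref{struct} and \eqref{r}.

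It\^o's formula now gives
\begin{equation}\label{split}
\mu^N_\tau(F)-\mu_\tau(F)=(\mu^N_0-\mu_0)(u(0,\cdot))+\frac1N\sum_i\int_0^\tau Z(t,X^i_t)\,dW^i_t .
\end{equation}
Let $i'$ denote the partner of $i$ at time $t$. By Definition \ref{def}, the last term has second moment
\begin{equation}\label{mart}
\frac1{2N^2}\sum_i\E\int_0^\tau|Z(t,X^i_t)-Z(t,X^{i'}_t)|^2\,dt .
\end{equation}

\emph{Step 2: choice of scales.} By \eqref{dstar}, $d_*-2\ge2(d+q+2)/(m-q)$. Also $m-q>q+2$. We can therefore fix $\alpha$ with
\[
\frac2{m-q}<\alpha<\min\Big\{\frac{d_*-2}{d+q},\ \frac2{q+2}\Big\}.
\]
Let $\cS=\{r,2r,4r,\dots,\frac12\}$ and $R_s=(s/r)^\alpha\ge1$. From $s^{-d}\le s^{-d_*}$ and \eqref{r}, for $s\in\cS$,
\begin{equation}\label{scales}
s^{2-d}R_s^{d+q}+Ns^2R_s^{q-m}\le CNr^2\Big[\Big(\frac sr\Big)^{2-d_*+\alpha(d+q)}+\Big(\frac sr\Big)^{2-\alpha(m-q)}\Big]\le CNr^2\Big(\frac rs\Big)^{c}.
\end{equation}

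\emph{Step 3: the initial term.} Condition on the $NM$ initial draws. The average of the Lipschitz function $u(0,\cdot)$ over these draws has variance at most $C/(NM)\le Cr^2/N$. The conditional variance of $\mu^N_0(u(0,\cdot))$ is at most $CN^{-2}\Sigma$, where $\Sigma$ is the sum over blocks of the variance of a uniform point of the block.

Let $n_s$ be the number of blocks not contained in a single $s$-cube. An $s$-cube is an interval for the order, so it meets at most two such blocks. The expected number of blocks lying entirely outside $B_{R_s}$ is at most $N\mathbb P(|X_0|>R_s)$. Thus $\E n_s\le C(s^{-d}R_s^d+NR_s^{-m})$.

A block inside an $s$-cube has variance at most $ds^2$. Any block has variance at most $R_{1/2}^2$ plus its average of $|x|^2\1_{|x|>R_{1/2}}$. Classify the blocks by the least $s\in\cS$ for which they fit in an $s$-cube, and use the second bound if there is no such $s$. Since $q\ge2$, \eqref{scales} gives
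\[
\E\Sigma\le CNr^2+C\sum_{s\in\cS}s^2R_s^2\big(s^{-d}R_s^d+NR_s^{-m}\big)\le CNr^2 .
\]
So the first term in \eqref{split} has second moment at most $Cr^2/N$.

\emph{Step 4: passing to the numerical particles.} Apply Lemma \ref{lem:energy} to $U=\hx^i$ and $s\in\cS$. By \eqref{r} and Lemma \ref{lem:mom}, $\|\mathcal H\|_2\le C$. Hence
\begin{equation}\label{G2}
\Big\|\int_0^\tau G_s(t,\hx^i_t)\,dt\Big\|_2\le C .
\end{equation}
Consider the process $u(t,X^i_t)-u^r(t,\hx^i_t)$. Its values at $0$ and $\tau$ have $L^2$ norm at most $Cr$, because $u$ is Lipschitz. Its integrated drift obeys the same bound, by the last assertion of Lemma \ref{lem:energy} and \eqref{G2}. Therefore so does its martingale part. The integrand of that martingale has components
\[
Z_k(t,X^i_t)-\hat\sigma^i_{t,k}\cdot\nabla u^r(t,\hx^i_t).
\]
By \eqref{tilde}, the second term differs from $Z^r_k(t,\hx^i_t)$ by at most $C(r+D^i_t)$. It\^o's isometry gives
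\begin{equation}\label{Zr}
\E\int_0^\tau|Z(t,X^i_t)-Z^r(t,\hx^i_t)|^2\,dt\le Cr^2 .
\end{equation}
In view of \eqref{mart} and \eqref{Zr}, it remains to prove
\begin{equation}\label{goal}
\sum_i\E\int_0^\tau|Z^r(t,\hx^i_t)-Z^r(t,\hx^{i'}_t)|^2\,dt\le CNr^2 .
\end{equation}

\emph{Step 5: comparison of partners across scales.} For $s\in\cS$ put $\cG_s=G_{2s}$ if $s<\frac12$, and $\cG_{1/2}(t,y)=(1+|y|)^2$. Let $E^i_s(t)$ be the event $\{|\hx^i_t-\hx^{i'}_t|>(\sqrt d+2)s\}$. Let $s_*$ be the least $s\in\cS$ for which this event fails, or $\frac12$ if there is none.

At both partners, telescope from $Z^r$ to $Z^{s_*}$ with the third bound in \eqref{Gprop}. Compare the two values of $Z^{s_*}$ with the first two bounds in \eqref{Gprop}. If $E^i_{1/2}(t)$ occurs, use $|Z^{1/2}(t,y)|\le C(1+|y|)$ for this comparison instead. The result is
\begin{equation}\label{chain}
|Z^r(t,\hx^i_t)-Z^r(t,\hx^{i'}_t)|\le Cr\sqrt{G_r(t,\hx^i_t)}+C\sum_{s\in\cS}s\,\1_{E^i_s(t)}\Big(\sqrt{\cG_s(t,\hx^i_t)}+\sqrt{\cG_s(t,\hx^{i'}_t)}\Big).
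\end{equation}
The event $E^i_s(t)$ is the same for both partners. By \eqref{chain}, \eqref{G2} and Minkowski's inequality, \eqref{goal} follows once we show
\begin{equation}\label{Is}
I_s:=s^2\sum_i\E\int_0^\tau\1_{E^i_s(t)}\,\cG_s(t,\hx^i_t)\,dt\le CNr^2(r/s)^c .
\end{equation}

Fix $s$, and write $R=R_s$ and $n=\lfloor t/h\rfloor$. The deterministic function $\cG_s$ has the following properties:
\begin{align}
&\cG_s(t,y')\le e^{|y-y'|/s}\cG_s(t,y),\qquad \E\int_0^\tau\cG_s(t,\hx^i_t)\,dt\le C,\label{P1}\\
&\E\int_0^\tau\1_{\Lambda^i_n>R}\,\cG_s(t,\hx^i_t)\,dt\le C\big(R^{q-m}+(r/s)^2R^{-m/2}\big),\label{P2}\\
&\int_0^\tau\sum_Q\sup_{y\in Q}\cG_s(t,y)\,dt\le Cs^{-d}R^{d+q},\label{P3}
\end{align}
where $Q$ ranges over the $s$-cubes that meet $B_R$. For $s=\frac12$ they follow directly from Lemma \ref{lem:mom} and $q\ge2$. Let $s<\frac12$. Then \eqref{P1} follows from \eqref{Gprop} and \eqref{G2}.

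For \eqref{P2}, apply \eqref{energy} with $\theta$ the first grid time at which $\Lambda^i_n>R$, capped at $\tau$. The event $\{\theta<\tau\}$ belongs to $\cF_\theta$ and implies $\Lambda^i>R$. So the left side of \eqref{P2} is at most
\[
C\,\E\Big[\1_{\Lambda^i>R}\Big((\Lambda^i)^q+s^{-2}\int_0^\tau(D^i_t)^2dt\Big)\Big].
\]
Lemma \ref{lem:mom}, Cauchy--Schwarz and \eqref{r} now give \eqref{P2}.

For \eqref{P3}, the first bound in \eqref{P1} shows that the sum is at most $Cs^{-d}\int_{B_{CR}}G_{2s}(t,y)\,dy$. We have $\1_{B_{CR}}(y)\le Ce^{-|x|/R}e^{|x-y|/R}$ and $2s/R\le\frac12$. It follows that
\[
\int_{B_{CR}}\rho_{2s}(x-y)\,dy\le Ce^{-|x|/R}\le CR^d\rho_R(x).
\]
The sum is therefore at most $Cs^{-d}R^dG_R(t,0)$. Lemma \ref{lem:energy}, with $U\equiv0$ and scale $R$, gives $\int_0^\tau G_R(t,0)\,dt\le CR^q$. This proves \eqref{P3}.

\emph{Step 6: proof of \eqref{Is}.} Put $\eta=(r/s)R^{1+q/2}=(r/s)^{1-\alpha(1+q/2)}\le1$. If $\Lambda^i_n\le R$, then \eqref{incr} gives $|\hx^i_t-\hx^i_{t_n}|\le C\eta s\,\xi^i_t$. By \eqref{P1}, on this event
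\begin{equation}\label{compare}
e^{-C\xi^i_t}\,\cG_s(t,\hx^i_{t_n})\le\cG_s(t,\hx^i_t)\le e^{C\xi^i_t}\,\cG_s(t,\hx^i_{t_n}).
\end{equation}
Split the particles into three $\cF_{t_n}$-measurable classes.

(a) $\Lambda^i_n>R$. By \eqref{P2}, these contribute at most $CN(s^2R^{q-m}+r^2R^{-m/2})$ to $I_s$.

(b) $\Lambda^i_n\le R$, and $\hx^i_{t_n},\hx^{i'}_{t_n}$ lie in different $s$-cubes. The particles in an $s$-cube have consecutive ranks, so each cube holds at most two particles of this class. Condition on $\cF_{t_n}$ and use \eqref{compare} and \eqref{P3}. The contribution is at most $Cs^{2-d}R^{d+q}$.

(c) $\Lambda^i_n\le R$, and the partners lie in the same $s$-cube at time $t_n$. Then $\Lambda^{i'}_n\le CR$ and $\xi^{i'}_t=\xi^i_t$. On $E^i_s(t)$ one partner has moved by more than $s$, so $C\eta\xi^i_t\ge1$. Fix an integer $k$ with $k(1-\alpha(1+q/2))\ge3$. Using $\1_{E^i_s(t)}\le(C\eta\xi^i_t)^k$ and both sides of \eqref{compare},
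\[
\E\big[\1_{E^i_s(t)}\cG_s(t,\hx^i_t)\,\big|\,\cF_{t_n}\big]\le C\eta^k\,\cG_s(t,\hx^i_{t_n})\le C(r/s)^3\,\E\big[\cG_s(t,\hx^i_t)\,\big|\,\cF_{t_n}\big].
\]
By \eqref{P1}, the contribution is at most $CNr^2(r/s)$.

Adding the three contributions and using \eqref{scales} proves \eqref{Is}.
\end{proof}

\subsection{From observables to the Wasserstein distance}

We need a version of the dyadic coupling of \cite{DSS,FG} with Lipschitz test functions. For a power of two $\ell\le1$ and $z\in\ell\mathbb Z^d$, let $\chi_{\ell,z}(x)=\prod_j(1-|x_j-z_j|/\ell)^+$.

\begin{lemma}\label{lem:hat}
For $\mu,\nu\in\mathcal P_2(\R^d)$ and every power of two $\ell_0\le1$,
\[
\cW^2(\nu,\mu)\le C\ell_0^2+C\sum_{\ell_0\le\ell\le1}\ell^2A_\ell,\qquad A_\ell=\sum_{z\in\ell\mathbb Z^d}(1+|z|^2)\,|(\nu-\mu)(\chi_{\ell,z})|,
\]
where $\ell$ ranges over powers of two.
\end{lemma}

\begin{proof}
The Markov kernel $P_\ell(x,\cdot)=\sum_z\chi_{\ell,z}(x)\delta_z$ moves points by at most $\sqrt d\,\ell$. It acts on functions by multilinear interpolation, so $P_\ell P_{2\ell}=P_{2\ell}$.

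Move the masses of $\nu$ and $\mu$ with $P_{\ell_0}$, recording their starting points. At each node, couple as much of the two masses as possible and remove the coupled part. Move the rest with $P_{2\ell_0}$, and repeat up to $\ell=1$. By induction, the masses left after stage $\ell$ are the positive and negative parts of $(\nu-\mu)P_\ell$. They lie within $2\sqrt d\,\ell$ of their starting points.

The first stage costs at most $C\ell_0^2$. The mass coupled at stage $2\ell$ is at most $A_\ell$, so it costs at most $C\ell^2A_\ell$. Couple the final remainder arbitrarily. Since $|x-y|^2\le2|x|^2+2|y|^2$, this costs at most $CA_1$.
\end{proof}

\begin{lemma}\label{lem:W}
Let $\nu$ be a random probability measure with mean $\mu$, where $\mu(|x|^m)\le C$. Let $V>0$, and suppose $\|(\nu-\mu)(F)\|_2\le V$ for every $1$-Lipschitz $F$ with values in any Euclidean space. Then $\|\cW^2(\nu,\mu)\|_2\le CV^{4/(d_*+2)}$.
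\end{lemma}

\begin{proof}
The left side is at most $C$, so assume $V\le1$. Let $\ell_0$ be the least power of two with $\ell_0\ge V^{2/(d+2)}$. For $\ell_0\le\ell\le1$, define $R\ge1$ by $R^{-m-d/2}=V\ell^{-1-d/2}$.

There are at most $C(R/\ell)^d$ nodes with $|z|\le2R+\sqrt d$. The vector of the corresponding functions $\chi_{\ell,z}$ is $C/\ell$-Lipschitz, because at most $2^d$ of them are nonzero at any point. By Cauchy--Schwarz, these nodes contribute at most $CR^2(R/\ell)^{d/2}V/\ell=CR^{2-m}$ to $\|A_\ell\|_2$.

The other nodes contribute at most $C(\nu+\mu)(g)$ to $A_\ell$, where $g(x)=((|x|-R)^+)^2$. We have $\mu(g)\le CR^{2-m}$. Put $\lambda=R^{2+d/2}$ and split $g=(g\wedge\lambda^2)+(g-\lambda^2)^+$. The first part is $2\lambda$-Lipschitz. For the second, use $\|(\nu-\mu)(f)\|_2^2\le\mu(f^2)$, which follows from Jensen's inequality. This gives
\[
\|(\nu-\mu)(g)\|_2\le2\lambda V+C\lambda^{2-m/2}\le CR^{2-m},
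\]
where the last step uses $d(m-4)\ge8$.

Thus $\|A_\ell\|_2\le C(V\ell^{-1-d/2})^\gamma$ with $\gamma=\frac{2m-4}{2m+d}$. Lemma \ref{lem:hat} yields
\[
\|\cW^2(\nu,\mu)\|_2\le CV^{4/(d+2)}+CV^\gamma\sum_{\ell_0\le\ell\le1}\ell^{\,2-\gamma(d+2)/2}.
\]
Note that $\gamma=4/(d'+2)$ with $d'=\frac{2(m+d+2)}{m-2}\le\frac{2(m+d+2)}{m-q}$. If $d\ge3$, then $d'<d$ by \eqref{d3}. The sum is then dominated by $\ell=\ell_0$, and the bound is $CV^{4/(d+2)}$. If $d\le2$, then $d<d'\le d_*$. The sum is then bounded, and the bound is $CV^\gamma\le CV^{4/(d_*+2)}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Point 1 is part of Lemma \ref{lem:mom}. Each $X^i_t$ has law $\mu_t$, so $\mu^N_t$ has mean $\mu_t$. Proposition \ref{prop:var}, Lemma \ref{lem:W} and Young's inequality give
\[
\omega^2\le C\Big(\frac{h+\eps_N+\omega^2}N\Big)^{\frac2{d_*+2}}=C\,\eps_N^{\frac{d_*}{d_*+2}}(h+\eps_N+\omega^2)^{\frac2{d_*+2}}\le\frac12(h+\eps_N+\omega^2)+C\eps_N .
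\]
Since $\omega$ is finite, $\omega^2\le C(h+\eps_N)$. Lemma \ref{lem:stab} with $p=4$ and $\mathsf d=\cW$ now bounds the particle error in Point 2. The bound on the empirical measure follows from $\|\cW(\hat\mu_t,\mu_t)\|_4\le\max_i\|X^i_t-\hx^i_t\|_4+\omega$.

Inserting the bound on $\omega$ into Proposition \ref{prop:var} gives $\sup_t\|\mathsf d_F(\mu^N_t,\mu_t)\|_2^2\le C(h+\eps_N)/N$. Point 3 follows from Lemma \ref{lem:stab} with $p=2$ and $\mathsf d=\mathsf d_F$.
\end{proof}

\end{document}
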